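\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\def\TC{\mathrm{TC}}
\def\P{\mathrm{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}_2}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\Sq{\mathrm{Sq}}
\def\wt{\widetilde}
\def\hh{\langle h\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf #1:}}

\title{The symmetric topological complexity\\ of closed orientable 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez proved that symmetric motion planning on $\mathrm{SO}(3)$ requires exactly five local rules. This paper determines the corresponding number for every closed orientable 3-manifold. It is $2$, $4$, $5$ or $6$, and it can be read off from the prime decomposition and the Seifert invariants. Parity plays a role: a circle bundle over a surface of positive genus, other than the 3-torus, needs five rules if its Euler number is even and six if it is odd. The method also gives the value for lens spaces of high torsion in every dimension.
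\end{abstract}

\section{Main results}

Write $F(X,2)$ for the space of ordered pairs of distinct points of $X$, and $B(X,2)$ for its quotient by the switching involution $\tau$.

\begin{definition}[\cite{FG}]
A symmetric rule on a $\tau$-invariant open set $U\subset F(X,2)$ assigns continuously to each $(x,y)\in U$ a path from $x$ to $y$, in such a way that the path of $(y,x)$ is the reverse of that of $(x,y)$. The symmetric topological complexity $\TC^S(X)$ is the least number of domains of symmetric rules that cover $F(X,2)$.
\end{definition}

This is the normalization of Gonz\'alez \cite{G}. He showed that, for a smooth manifold, $\TC^S$ is the least number of local rules in a symmetric motion planner, and that $\TC^S(\mathrm{SO}(3))=5$. We extend the latter result to all closed orientable 3-manifolds. Manifolds are smooth and connected throughout.

\begin{definition}
A closed orientable 3-manifold $N$ is
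\begin{itemize}
\item of type S if $\pi_1N$ is finite and nontrivial, and $H_1(N;\Z)$ is cyclic or zero;
\item of type A if it is aspherical and has a Seifert fibration with orientable base, with pairwise coprime multiplicities, and with Euler number that is not a quotient of two odd integers.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $M=M_1\#\cdots\#M_r\,\#\,s(S^1\times S^2)$ be a closed orientable 3-manifold, where the $M_i$ are irreducible and different from $S^3$. Consider the condition
\begin{itemize}
\item[$(*)$] either $r=1$ and $M_1$ is of type A, or $r\geq1$ and the $M_i$ are of type S with fundamental groups of pairwise coprime orders.
\end{itemize}
Then
$$\TC^S(M)=\begin{cases}
2,& M=S^3;\\
4,& M=T^3,\text{ or } r=0<s;\\
5,& (*)\text{ holds and } M\neq T^3;\\
6,& \text{otherwise.}
\end{cases}$$
\end{theorem}

\begin{examples}
Every three-dimensional lens space with nontrivial fundamental group has $\TC^S=5$. So does $\P^3\#L(3,1)$, while $\P^3\#\P^3$ has $\TC^S=6$. A Brieskorn homology sphere has $\TC^S=5$ if one of its multiplicities is even, and $\TC^S=6$ otherwise. An oriented circle bundle over an oriented surface of positive genus, other than $T^3$, has $\TC^S=5$ or $6$ according as its Euler number is even or odd. The odd bundles need six rules only because of the symmetry requirement, since a free circle action bounds Farber's reduced topological complexity $\TC$ by $5$ \cite{Gr1}.
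\end{examples}

The method also applies to $L^{2n+1}(m)=S^{2n+1}/(\Z/m)$.

\begin{theorem}\label{lens}
For $n\geq1$ and $m\geq2$ one has $\TC^S(L^{2n+1}(m))\leq4n+1$, with equality if $m$ does not divide $\binom{2n}{n}$.
\end{theorem}

For lens spaces of high torsion, Gonz\'alez and Landweber \cite[Section~5]{GL} had left the two possibilities $4n+1$ and $4n+2$. Later computations of $\TC^S$ have mostly concerned projective spaces, see \cite{DGL}. In dimension three, the value for $S^3$ is in \cite{FG}. Some instances of the value $6$ follow from the inequality $\TC\leq\TC^S$ of \cite{FG} and known values of $\TC$. These include hyperbolic manifolds \cite{Dr}, certain aspherical manifolds and connected sums \cite{Ne}, and $S^3/Q_8$ and related manifolds \cite{IM,Mi}. Estimates of $\TC$ for Seifert manifolds appear in \cite{DST}. Non-orientable 3-manifolds are not treated here, and their classification remains open.

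\begin{remark}
Several tools are adapted from the study of $\TC$. The space $E$ below is a symmetric version of the classifying space of \cite{FGLO}, and $v$ is the class of Costa and Farber \cite{CF}. Its top power is studied by Poincar\'e duality, as in \cite{CV}. Dividing by a circle action comes from \cite{Gr1}, and the use of centralizers from \cite{Dr,FGLO}. We use geometrization, and the standard facts on Seifert manifolds and on spherical and flat space forms, as found in \cite{AFW,Sc}.
\end{remark}

Section~\ref{obs} constructs an invariant $q(M)$ that vanishes exactly when five rules suffice. Section~\ref{circle} computes it by localization along a circle action, and Section~\ref{nonzero} shows that it is nonzero in the remaining cases. Section~\ref{proofs} assembles the proofs. The value $4$ is treated in Section~\ref{four}, which does not depend on the earlier results.

\section{$\TC^S$ and its top obstruction}\label{obs}

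In this section $M$ is closed and oriented, of odd dimension $d\geq3$, with fundamental group $\pi$ and universal cover $\wt M$. The group $\Gamma=(\pi\times\pi)\rtimes\langle\tau\rangle$ acts on $\wt M^2$. Its orientation character $\epsilon\colon\Gamma\to\{\pm1\}$ has kernel $\pi\times\pi$. It permutes the submanifolds $\Delta_g=\{(gy,y)\}$, $g\in\pi$, according to the action
$$(a,b)\cdot g=agb^{-1},\qquad\tau\cdot g=g^{-1}$$
on the set $\pi$. Call a subgroup \emph{tame} if it fixes a point of this set. The isotropy groups of $\wt M^2$ are tame.

For a nonempty set $A$, let $EA$ be the contractible realization of the simplicial set with $k$-simplices $A^{k+1}$. Put $E=E\pi$, with skeleta $E^{(k)}$. Tame subgroups have contractible fixed sets in $E$. So there is a $\Gamma$-map $f\colon\wt M^2\to E$, unique up to $\Gamma$-homotopy.

\begin{lemma}\label{skeleton}
If $\TC^S(M)\leq k$, then $f$ can be chosen with values in $E^{(k)}$.
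\end{lemma}
\begin{proof}
Add to the $k$ domains a neighborhood of the diagonal, with shortest geodesics as its rule. If $(x,y)$ lies over the $i$-th domain, the lift of the $i$-th path starting at $x$ ends at a point $g_iy$. The function $g_i$ is locally constant and equivariant. Use a $\tau$-invariant partition of unity as barycentric coordinates in the simplex $(g_0,\ldots,g_k)$.
\end{proof}

For a group $K$ with a sign character $\epsilon$ and a $K$-CW complex $X$, set
$$\HH^K_*(X)=H_*(C_*(X)\otimes_K\Z^\epsilon).$$
This is a Bredon homology theory, so it is invariant under $K$-homotopy. We omit $K$ when it is $\Gamma$ or a quotient of $\Gamma$. Since $\Gamma$ acts freely off a set of codimension $d$, the group $\HH_{2d}(\wt M^2)$ is infinite cyclic. Its generator $[M]_2$ is half the image of $[M]\times[M]$. Define
$$q(M)=f_*[M]_2\in\HH_{2d}(E).$$

\begin{proposition}\label{criterion}
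$\TC^S(M)\leq2d$. Moreover, $\TC^S(M)\leq2d-1$ if and only if $q(M)=0$.
\end{proposition}
\begin{proof}
Remove from $\wt M^2$ invariant open tubes around the $\Delta_g$. The result is a simply connected free $\Gamma$-manifold $W$, whose boundary components are indexed by $\pi$. The compact manifold $\bar B=W/\Gamma$ is a deformation retract of $B(M,2)$, and has the homotopy type of a $(2d-1)$-complex.

Symmetric rules are local sections of a fibration over $B(M,2)$ with fiber $\Omega M$. By \cite{Schwarz}, $k$ rules suffice if and only if its $k$-fold fiberwise join has a section. The fiber of this join is $(k-2)$-connected, so $2d$ rules suffice. For $k=2d-1$ the only obstruction is
$$v^{2d-1}\in H^{2d-1}(\bar B;I^{\otimes(2d-1)}),$$
see \cite{Schwarz,CF}. Here $I\subset\Z[\pi]$ is the augmentation ideal, and $v$ is the pull-back under $f$ of the cocycle $(g_0,g_1)\mapsto g_1-g_0$.

Choose $f$ to send the closed tube around $\Delta_g$ to the vertex $g$. Then $v$ refines to $v'\in H^1(\bar B,\partial\bar B;I)$, which evaluates as the isomorphism $H_1(W,\partial W)\cong\wt H_0(\partial W)=I$. Since $H_0(W,\partial W)=0$, the map
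$$v'\frown\;\colon H_1(\bar B,\partial\bar B;A)\longrightarrow I\otimes_\Gamma A$$
is an isomorphism for every $\Gamma$-module $A$. By Poincar\'e duality, $v^{2d-1}=0$ if and only if $v'v^{2d-1}$ vanishes on the fundamental class of $\bar B$. The latter value is that of the $2d$-th power of the above cocycle on $q(M)$. So $q(M)=0$ implies $\TC^S(M)\leq2d-1$. The converse follows from Lemma~\ref{skeleton}.
\end{proof}

\begin{lemma}\label{natural}
\emph{(a)} A map $M\to M'$ of degree $k$ sends $q(M)$ to $k^2q(M')$.

\emph{(b)} Let $M$ be a connected sum of manifolds $M_i$. Then $q(M)$ is the sum of the images of the $q(M_i)$ and of the classes $[M_i]\times[M_j]\in H_{2d}(\pi\times\pi)$ with $i<j$.
\end{lemma}
\begin{proof}
Part (a) holds because $2[M]_2$ is the image of $[M]\times[M]$. For (b), collapse $M$ onto $X=\bigvee M_i$, which has the same fundamental group. The group $\HH_{2d}(\wt X^2)$ is torsion free. So the corresponding identity in this group can be checked after doubling, and it is then the expansion of $[M]\times[M]$.
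\end{proof}

\section{Circle actions}\label{circle}

Let $N$ be an oriented Seifert 3-manifold with orientable base and Euler number $e$. Its fibers are the orbits of an effective action of $S^1=\R/\Z$. Assume either that $N$ is aspherical, or that $N=S^3/\pi$ with the Hopf action, where $\pi\subset\mathrm U(2)$ contains a nontrivial scalar.

Lift the action to a flow $x\mapsto x+t$ on $\wt N$. Its time-one map is a central element $h\neq1$ of $\pi$, and $\Phi=\pi/\hh$ acts on the surface $\wt O=\wt N/\R$. If $x$ lies over a fiber of multiplicity $\alpha$, there is $c\in\pi$ with $cx=x+1/\alpha$ and $c^\alpha=h$.

The element $(h,h)$ acts trivially on $E$. Put
$$G=\Gamma/\langle(h,h)\rangle,\qquad X=\wt N^2/\langle(h,h)\rangle,\qquad Y=X/S^1,$$
and let $G_0\subset G$ be the kernel of $\epsilon$. The diagonal circle action on $X$ is free, so $Y$ is a 5-manifold with a proper cocompact $G$-action. The isotropy group of $[x,y]$ is isomorphic to the stabilizer in $S^1\times\langle\tau\rangle$ of the corresponding point of $N^2$. There are three cases.
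\begin{itemize}
\item If the two points of $N$ lie on different fibers, of multiplicities $\alpha$ and $\alpha'$, it is cyclic of order $\gcd(\alpha,\alpha')$.
\item Otherwise the point is $G$-equivalent to $[x,x+t]$ with $0\leq t<1/\alpha$. For $t\neq1/(2\alpha)$ the isotropy group fixes $1\in\pi$.
\item For $t=1/(2\alpha)$ we speak of an \emph{opposite pair}. The isotropy group is cyclic of order $2\alpha$, generated by $\rho=(1,c)\tau$. This element interchanges $1$ and $c^{-1}$, and $\rho^2=(c,c)$.
\end{itemize}

Suppose a subgroup of $G$ permutes a two-element set $T\subset\pi$ through $\epsilon$, and does so nontrivially. The inclusion $ET\subset E$ then sends the generator of $H_6(\P^\infty;\Z^\epsilon)=\Z/2$ to a class $\beta_T\in\HH_6(E)$. Write $\beta$ for the class given by the involution $\sigma=(1,h)\tau$ and $T=\{1,h^{-1}\}$.

\begin{proposition}\label{local}
After localization at a prime $p$, the following hold.
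\begin{itemize}
\item[\emph{(a)}] If $p$ is odd and divides at most one multiplicity, then $q(N)=0$.
\item[\emph{(b)}] If $p=2$ and exactly one multiplicity is even, then $q(N)=0$.
\item[\emph{(c)}] If $p=2$ and all multiplicities are odd, with product $\alpha_0$, then $q(N)=\alpha_0e\,\beta$.
\end{itemize}
\end{proposition}

In preparation for the proof, localize all groups at $p$. Let $Z\subset Y$ be a closed invariant submanifold, with components of possibly different dimensions, such that the isotropy groups off $Z$ have tame Sylow $p$-subgroups. For such an isotropy group $K$, the transfer shows that $\HH_j^K(E)=0$ for $j>0$. Filtering by the skeleta of $Y$ gives $\HH_j((Y,Z)\times E)=0$ for $j\geq6$.

The map $X\to Y\times E$ lifts $q(N)$ to $\HH_6(Y\times E)$. This lift is therefore a sum of classes $q_C\in\HH_6^{G_C}(D\times E)$. Here $C$ runs over the components of $Z$ modulo $G$, $G_C$ is the stabilizer of $C$, and $D$ is a closed invariant tube around $C$. Let $X_D$ be the preimage of $D$ in $X$. The same filtration gives $\HH_6^{G_C}(\partial D\times E)=0$. Hence $q_C$ is characterized by its image in $\HH_6^{G_C}((D,\partial D)\times E)$, which is the class carried by $(X_D,\partial X_D)$.

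\begin{lemma}\label{zeros}
Suppose that $G_C$ acts freely on $X_D$ and permutes a pair $T$ as above. Let $\psi\colon X_D\to\R^6$ satisfy $\psi(gx)=\epsilon(g)\psi(x)$. Suppose that $\psi|_{\partial X_D}$ has no zeros and factors through $\partial D$. Then $q_C$ maps to $k\beta_T$ in $\HH_6(E)$, where $k$ is the number modulo $2$ of orbits of zeros of $\psi$, counted with index.
\end{lemma}
\begin{proof}
Make $\psi$ generic. Collapsing the circles in $\partial X_D$ gives an oriented 6-manifold $\widehat X$ without boundary, on which $\psi$ is still defined. Add a seventh $\epsilon$-equivariant coordinate, supported near the zeros of $\psi$ and nonzero at them. This gives an equivariant map $\widehat X\to D\times S^6\to D\times ET$. By the characterization above, it sends the fundamental class to $q_C$. The induced map $\widehat X/G_C\to\P^6$ has degree $k$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
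In (a) we can take $Z=\varnothing$.

(b) Now $h=c^\alpha$ is a square, so $\sigma$ fixes a point of $\pi$. At an opposite pair on a fiber of odd multiplicity, the Sylow 2-subgroup is conjugate to $\langle\sigma\rangle$, hence tame. So we can take for $Z$ the discrete set of opposite pairs on the fiber of even multiplicity $\alpha$.

Near such a point $Y$ is $\R\oplus\C^2$. The element $\rho$ reverses $\R$ and swaps the two copies of $\C$, and $\rho^2$ acts on both as a primitive $\alpha$-th root of unity. In diagonal form, $\rho(t,z_1,z_2)=(-t,\zeta z_1,-\zeta z_2)$ with $\zeta^\alpha=-1$. Also $X_D=S^1\times D$, with $\rho$ rotating the unit complex coordinate $\xi$ on $S^1$ by the angle $\pi/\alpha$. Take
$$\psi=(t,\;z_1^\alpha,\;z_2^\alpha,\;\phi\cdot\mathrm{Re}\,\xi^\alpha),$$
where $\phi$ is an invariant function on $D$ that is positive at the center and zero on $\partial D$. There is one orbit of zeros, and its index $\pm\alpha^2$ is even.

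(c) Take for $Z$ all opposite pairs. They form the orbit of $C=\{[x,x+\frac12]\}\cong\wt O$, and $G_C=\Phi\times\langle\sigma\rangle$. The preimage of $C$ in $X$, modulo $G_C$, is the quotient $N/\pm$ of $N$ by the free involution $x\mapsto x+\frac12$. Let $\lambda$ be the associated real line bundle and $w=w_1(\lambda)$.

The normal bundle of $C$ is $\R\oplus T\wt O$, with $\sigma$ acting as $-1$. The complex line bundle $(T\wt O)^{\otimes\alpha_0}$ descends to the closed surface $\Sigma=\wt O/\Phi$. Its degree there is $\alpha_0\chi(\Sigma)-\sum_i(\alpha_0-\alpha_0/\alpha_i)$, which is even. So its sum with $\R$ is trivial. Thus $(t,z)\mapsto(t,z^{\otimes\alpha_0})$ gives an $\epsilon$-equivariant map $D\to\R^3$ that vanishes exactly on $C$, with odd index. For the other three coordinates of $\psi$, extend a generic section of $3\lambda$ over $X_D$ and damp it to zero at the boundary. Then $k=w^3[N/\pm]$.

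To evaluate this number, pass to the quotient of $N$ by the subgroup of $S^1$ of odd order $\alpha_0$. This is a principal circle bundle over $\Sigma$ with Euler number $\alpha_0e$. For it, $\lambda\otimes\C$ is the pull-back of the associated complex line bundle. So $w^2$ is $\alpha_0e$ times the generator of $H^2(\Sigma;\F)$. Since $w$ is nonzero on the fiber, $k\equiv\alpha_0e \pmod 2$.
\end{proof}

\begin{proposition}\label{vanish}
If $N$ is of type S or A, then $q(N)=0$.
\end{proposition}
\begin{proof}
For type A, apply Proposition~\ref{local} at every prime.

Let $N$ be of type S. Lemma~\ref{natural}(a), applied to the universal cover, shows that $|\pi|^2q(N)=0$. Suppose that a Sylow $p$-subgroup is cyclic of order $m>1$. It defines a lens space covering $N$ with degree prime to $p$. That lens space receives a map $(z_1,z_2)\mapsto(z_1,z_2^k)$ of degree prime to $p$ from $L(m,1)$. The Hopf action on $L(m,1)$ is free and has $e=\pm m$. By Proposition~\ref{local}(a) or (c), $q(N)$ vanishes at $p$.

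The only case left is $p=2$ with a noncyclic Sylow subgroup. As $H_1(N)$ is cyclic, the multiplicities of the Hopf fibration are then $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Proposition~\ref{local}(b) covers the first and the last.

For $(2,3,4)$, after passing to a cover of odd degree, $\pi$ is the binary octahedral group of unit quaternions, and $h=-1$. Take for $Z$ the opposite pairs on the two even fibers, together with the pairs having one point on each of these fibers. The former contribute zero, as in (b). The latter form the orbit of a circle $C$, whose stabilizer is generated by $(c_2,1)$ and $g=(1,c_4)$, where
$$c_2=(j+k)/\sqrt2,\qquad c_4=(1+i)/\sqrt2.$$
The isotropy group along $C$ is generated by the involution $\kappa=(c_2,i)$. This involution acts freely on $\pi$, because $c_2$ is not conjugate to $i$. Hence $\HH_6^{G_C}(C\times E)=H_6(\P^\infty\times C/\langle g\rangle)=\Z/2$.

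For $u\in G_0$ commuting with $\kappa$, let $\theta(u)\in\HH_6(E)$ be the image of $[\P^5]\times[S^1]$ under $\langle\kappa\rangle\times\Z\to G_0$, where $1\in\Z$ maps to $u$. Then $\theta$ is a homomorphism with $2\theta=0$, and $C$ contributes a multiple of $\theta(g)$. We have $\theta(\kappa)=0$, because $H_6(\P^\infty;\Z)=0$. For the same reason $\theta(u)=0$ if $u$ fixes some $\omega\in\pi$, since the class then factors through $E\{\omega,\kappa\omega\}/\langle\kappa\rangle$.

Put $a=(j-k)/\sqrt2$, $u_1=(a,a)$ and $u_2=(i,j)$. Both elements commute with $\kappa$ in $G_0$, and both have fixed points in $\pi$. Since $ai=c_2^{-1}$ and $aj=c_4^3$, we get $\kappa u_1u_2=g^5$. Hence $\theta(g)=0$.
\end{proof}

\section{Nonvanishing of the obstruction}\label{nonzero}

This section proves the following converse.

\begin{proposition}\label{converse}
If $M$ is as in Theorem~\ref{main}, $r\geq1$ and $q(M)=0$, then $(*)$ holds.
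\end{proposition}

Write $H_*^K$ and $H^*_K$ for Borel homology and cohomology. If $K$ acts on $E$ freely off a subcomplex $S$, then for any coefficients
\begin{equation}\label{free}
H_j^K(E^{(k)},S\cap E^{(k)})=0=H^j_K(E^{(k)},S\cap E^{(k)})\qquad\text{for }j>k.
\end{equation}

Let $\CC$ be a conjugation-invariant family of subgroups of a group $\Phi$. Let $S(\CC)\subset E\Phi$ be the union of the $E(gA)$ with $g\in\Phi$ and $A\in\CC$. Call $\CC$ \emph{large} if the centralizer of each nontrivial element lies in a member of $\CC$. The fixed set of $(a,b)$ in $\Phi$ is empty or a coset of the centralizer of $b$. So $\Phi^2$ acts freely off $S(\CC)$ when $\CC$ is large.

Suppose $q(M)=0$. By Proposition~\ref{criterion}, Lemma~\ref{skeleton} and (\ref{free}), for every homomorphism $\pi\to\Phi$ and every large $\CC$,
\begin{equation}\label{lift}
\text{the image of $[M]\times[M]$ in $H_6(\Phi^2)$ lifts to $H_6^{\Phi^2}(S(\CC))$.}
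\end{equation}
We shall use this through two lemmas. Write $\Delta A$ for the diagonal copy of $A$, and $\Phi_A=\{(a,b):b\in N_\Phi(A),\ ab^{-1}\in A\}$ for the stabilizer of the subset $A$.

\begin{lemma}\label{star}
If distinct members of $\CC$ meet trivially, the image of $H_*^{\Phi^2}(S(\CC))$ in $H_*(\Phi^2)$ is generated by the images of $H_*(\Delta\Phi)$ and of the $H_*(\Phi_A)$, $A\in\CC$.
\end{lemma}
\begin{proof}
The contractible complexes $E(gA)$ meet only in vertices. So the Borel construction is obtained from $B\Delta\Phi$ by attaching $B\Phi_A$ along $B\Delta N_\Phi(A)$, once for each conjugacy class. The subgroup $\Delta N_\Phi(A)$ is a retract of $\Phi_A$, so the Mayer--Vietoris boundary maps vanish.
\end{proof}

\begin{lemma}\label{invariant}
Let $N$ be aspherical with $q(N)=0$, and let $\CC$ be a large family in $\pi$. Let $B_\CC=\bigcup_{A\in\CC}BA$, a subcomplex of the bar construction $B\pi$. Then some class $\xi\in H_3(B_\CC)$ is invariant under conjugation and maps to $[N]\in H_3(\pi)$.
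\end{lemma}
\begin{proof}
We have $S(\CC)/(\pi\times1)=B_\CC$, with $1\times\pi$ acting by conjugation. So the Borel construction is the bundle $\wt N\times_\pi B_\CC$ over $N$. Intersect the lift in (\ref{lift}) with a fiber. The resulting class is invariant under monodromy. With $B\pi$ in place of $B_\CC$, the same operation sends $[N]\times[N]$ to $\pm[N]$.
\end{proof}

We turn to the proof of Proposition~\ref{converse}. By Lemma~\ref{natural}(a), $q$ vanishes on each $M_i$ and on each $M_i\#M_j$. The first case below shows that if $r\geq2$, the groups are finite of pairwise coprime orders. The other cases show that an irreducible $N\neq S^3$ with $q(N)=0$ is of type S or A.

\case{Two summands} Let $M=M_1\#M_2$ and $\Phi=\pi=\pi_1*\pi_2$. Let $\CC$ consist of the conjugates of the factors and of the maximal cyclic subgroups that are not conjugate into a factor. This family is large, and its members meet trivially. The groups $\Phi_A$ are conjugates of $\pi_i\times\pi_i$, or are isomorphic to $\Z^2$ or $\Z^2\rtimes\{\pm1\}$. The last two have $H_6=0$, and so do $\pi_1$, $\pi_2$ and $\pi$.

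Project $\pi\times\pi$ onto $\pi_1\times\pi_2$. Lemma~\ref{star} and (\ref{lift}) give $[M_1]\times[M_2]=0$, that is, $H_3(\pi_1)\otimes H_3(\pi_2)=0$. Here $H_3(\pi_i)$ is $\Z$ or $\Z/|\pi_i|$, so the groups are finite of coprime orders.

\case{Spherical, with noncyclic $H_1$} Then $\pi=Q_{8m}\times\Z/k$ with $k$ odd, and $\pi$ maps onto $V=(\Z/2)^2$, killing its center. Centralizers of noncentral elements have cyclic image in $V$. So $\pi^2/\Delta(\text{center})$ acts freely off $S(\CC)$, where $\CC$ consists of the three subgroups of index two.

Let $x,y$ be a basis of $H^1(V;\F)$, and write $\bar x=x\otimes1-1\otimes x$. Apply (\ref{free}), map to $V$, and use Lemma~\ref{star} for the three subgroups of order two. The class $u=\bar x\bar y(\bar x+\bar y)$ vanishes on $\Delta V$ and on each $V_A$. Hence all its multiples of degree six vanish on $[N]\times[N]$.

The 2-part of $H_1(N)$ is $V$, so $x^2,y^2$ form a basis of $H^2(N;\F)$. By duality, $x$ and $y$ generate $H^*(N;\F)$. It follows that $u=0$ on $N\times N$. But its component of bidegree $(2,1)$ is $x^2\otimes y+y^2\otimes x\neq0$, a contradiction.

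\case{Aspherical and not Seifert} If $N$ is hyperbolic, let $\CC$ consist of the maximal cyclic subgroups. Then $B_\CC$ is homotopy equivalent to a wedge of circles, contradicting Lemma~\ref{invariant}.

Otherwise $N$ has JSJ tori; this includes the Sol manifolds. Let $\mathcal T$ be the Bass--Serre tree. Every noncyclic centralizer of a nontrivial element is conjugate into a JSJ piece \cite[Theorem~1.1]{Fr}. So each centralizer of a nontrivial element either fixes a vertex, or is infinite cyclic and acts freely. Two distinct ones of the second kind meet trivially, since a common nontrivial element would have a cyclic centralizer containing both.

Let $\CC$ consist of these cyclic groups and the vertex groups. Up to a wedge of circles, $B_\CC$ is $\bigcup_vB\pi_v$. Nonempty fixed sets in $\mathcal T$ are subtrees, so there is an exact sequence
$$0\to\bigoplus_{\text{edges}}C_*(B\pi_e)\to\bigoplus_{\text{vertices}}C_*(B\pi_v)\to C_*\Big(\bigcup_vB\pi_v\Big)\to0.$$
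Since $H_3(\pi_v)=0$, the group $H_3(B_\CC)$ embeds equivariantly in $\bigoplus H_2(\pi_e)$. Every orbit of edges is infinite, so there is no nonzero invariant class. This contradicts Lemma~\ref{invariant}.

\case{Aspherical Seifert, with non-orientable base, not flat} The centralizer $\pi_0$ of the fiber class $h$ has index two. The group $\pi/\hh$ acts on the hyperbolic or Euclidean plane without reflections, and the elements outside $\pi_0$ act as glide reflections. For each glide axis $\ell$, let $K_\ell\subset\pi$ be the subgroup preserving $\ell$ and its direction. Distinct groups $K_\ell$ meet inside $\pi_0$.

The family consisting of $\pi_0$ and the $K_\ell$ is large. Indeed, let $z\neq1$ commute with some $g\notin\pi_0$, which has axis $\ell$. Then $z\notin\hh$, and $z$ moves $\ell$ along itself nontrivially. In the hyperbolic case the centralizer of $z$ therefore lies in $K_\ell$. In the Euclidean case $e\neq0$, so lifts of two translations commute only if the translations are parallel. An element commuting with $z^2$ acts as a translation, or does so after multiplication by $g$. So it too lies in $K_\ell$.

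Now $H_3(B_\CC,B\pi_0)=\bigoplus_\ell H_3(K_\ell,K_\ell\cap\pi_0)$, and every orbit of lines is infinite. So the class $\xi$ of Lemma~\ref{invariant} comes from $H_3(\pi_0)$. Its image is then an even multiple of $[N]$, a contradiction.

\case{The Hantzsche--Wendt manifold} This is the only orientable flat manifold with no Seifert fibration over an orientable base. Its holonomy group $(\Z/2)^2$ fixes no nonzero element of the translation lattice $\Lambda$ or of $H_2(\Lambda)$. The square of a nontrivial element is a nonzero translation. So the three subgroups $\pi_i\supset\Lambda$ of index two form a large family. The equivariant exact sequence
$$\textstyle\bigoplus_iH_3(\pi_i)\to H_3(B_\CC)\to H_2(\Lambda)\oplus H_2(\Lambda)$$
shows again that $\xi$ maps to an even multiple of $[N]$.

\case{Aspherical Seifert, with orientable base and two multiplicities not coprime} Use the notation of Section~\ref{circle}. In $\Phi$ the centralizers of nontrivial elements are abelian, so they form a large family whose members meet trivially. Let $p_1,p_2\in\wt O$ lie over the two cone points, with stabilizers $A_1,A_2$. Let $\Theta$ be the $\Phi^2$-orbit of $(p_1,p_2)$. For $K\subset\Phi^2$, the Thom isomorphism gives a natural map
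$$H_6(K)\longrightarrow H_6^K(\wt O^2,\wt O^2-\Theta)\cong\bigoplus_{o\in\Theta/K}H_2(K_o).$$
For $K=\Phi^2$ the target is $A_1\otimes A_2\neq0$. The image of $[N]\times[N]$ is the class of the product of the two exceptional fibers, which is a generator.

On the other hand, the stabilizers $K_o$ are cyclic for every group $K$ in Lemma~\ref{star}. They are trivial for $\Delta\Phi$. If $A$ is infinite, it is torsion free, so $(\Phi_A)_o$ embeds in a point stabilizer by the second projection. If $A$ is finite, then $\Phi_A=A\times A$, and at most one coordinate of $o$ is the center of $A$. Cyclic groups have $H_2=0$, which contradicts (\ref{lift}).

\medskip
Before the last case we set up notation that is also needed in Section~\ref{proofs}. Let $N\neq T^3$ be aspherical, with orientable base and pairwise coprime multiplicities. Then the base is hyperbolic, or it is a torus and $e\neq0$. The centralizers of noncentral elements of $\pi$ are the preimages $A$ of the maximal cyclic subgroups of $\Phi$. They are abelian, and any two meet in $\hh$.

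Let $S$ be the complex $S(\CC)$ of this family, and let $S_0=\bigcup_gE(g\hh)$. Then $G_0$ acts freely off $S$. The stabilizer of the subset $\hh$ in $G$ is $G_h=\Phi\times D_\infty$, where $D_\infty=\langle\sigma,\tau\rangle$. The stabilizer $G_A$ of $A$ is generated by $A\times1$, $\Delta N_\pi(A)$ and $\tau$. Summing over conjugacy classes,
\begin{equation}\label{strata}
H_*^G(S_0)=H_*(G_h),\qquad H_*^G(S,S_0)=\bigoplus_AH_*(G_A,G_A\cap G_h).
\end{equation}
The analogous formulas hold for $G_0$ and in cohomology. The virtual cohomological dimensions of $G$, $G_A$ and $G_h$ are at most $5$, $4$ and $3$.

\case{Pairwise coprime odd multiplicities, with $\alpha_0e$ odd} By Proposition~\ref{local}(c), it suffices to show that $\beta$ has nonzero image in $H_6(E/G;\F)$. All coefficients in this case are $\F$. Parity of the exponent of $h$ defines a map $S_0/G=E\hh/D_\infty\to\P^\infty$, which detects $\beta$. So it suffices to prove that both maps
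\begin{equation}\label{two}
H_6(S_0/G)\longrightarrow H_6(S/G)\longrightarrow H_6(E/G)
\end{equation}
are injective. We use two facts.
\begin{itemize}
\item[(i)] Let $K$ act on a contractible complex $E'$, freely off $S'$. If $H_6^K(S')\to H_6(K)$ is injective, then so is $H_6(S'/K)\to H_6(E'/K)$. Indeed, the boundary map on $H_7(E'/K,S'/K)=H_7^K(E',S')$ factors through the kernel of the first map.
\item[(ii)] Let $K$ have finite virtual cohomological dimension and no subgroup of order four. Above that dimension, $H_*(K)$ is the direct sum of the homologies of the centralizers of involutions, one from each conjugacy class \cite[X.7.4]{Br}.
\end{itemize}

The group $\Phi$ has no 2-torsion. So $N_\pi(A)/A$ is trivial for a hyperbolic base and infinite cyclic for the torus, and it acts trivially on $A/\hh$. The group $G_A$ acts on $A$ through the affine group
$$\bar G_A=A\rtimes(\{\pm1\}\times N_\pi(A)/A),$$
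which has virtual cohomological dimension at most $3$.

Let $K$ be $G$, $G_A$ or $\bar G_A$, and let $K_h\subset K$ be the stabilizer of $\hh$. The kernel of $\epsilon$ in $K$ has no 2-torsion, so (ii) applies. The involutions of $K_h$ fall into the classes of $\tau$ and $\sigma$. These are not conjugate in $K$, because $\tau$ has a fixed point while $\sigma$ has none ($h$ is not a square). Each of them acts on $\Phi$ by inversion, so it preserves only one coset of $\hh$. Hence its centralizer lies in $K_h$. By (ii), $H_6(K_h)\to H_6(K)$ is injective.

A nontrivial linear part of an element of $\bar G_A$ fixes no element of $A-\hh$. So $\bar G_A$ acts on $EA$ freely off $S_0\cap EA$. By (i), the inclusion $S_0/G\subset EA/\bar G_A$ is injective on $H_6$. Since $S/G$ is the union of the spaces $EA/\bar G_A$ along $S_0/G$, the first map in (\ref{two}) is injective.

Next, $G$ acts freely off $S$. To see this, conjugate an element with $\epsilon=-1$ and a fixed point to the form $(b,b)\tau$. Either it equals $\tau$, which fixes only $1$, or its square is a nontrivial element of $G_0$.

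Now let $(a,b)\tau$ be an involution in $G_A$. Then $ab\in\hh$ and $ab^{-1}\in A$. So $b^2\in A$, and hence $a,b\in A$. Conjugation by $(a^{-1},1)$ carries the involution into $D_\infty$. By (ii), $H_j(G_A\cap G_h)\cong H_j(G_A)$ for $j\geq5$. By (\ref{strata}), $H_6(G_h)\to H_6^G(S)$ is onto. Its composite with the map to $H_6(G)$ is injective, so $H_6^G(S)\to H_6(G)$ is injective. Fact (i) now gives the injectivity of the second map in (\ref{two}).

\medskip
By geometrization these cases are exhaustive, and Proposition~\ref{converse} is proved.

\section{Proofs of Theorems~\ref{main} and~\ref{lens}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{lens}]
Let $L=L^{2n+1}(m)$, with its free circle action. The localization of Section~\ref{circle} and Lemma~\ref{zeros} hold with $6$ replaced by $4n+2$. As before, $m^2q(L)=0$, and $q(L)$ vanishes at odd primes. So let $m$ be even and $p=2$.

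Now $C=\C\P^n$, with normal bundle $\R\oplus T\C\P^n$. By Whitney's immersion $\C\P^n\looparrowright\R^{4n-1}$, this bundle embeds in the trivial bundle $\R^{4n+2}$ with a complement of the form $\nu\oplus\R^2$. Let $\psi$ be the sum of this embedding and a damped generic section of $\lambda\otimes(\nu\oplus\R^2)$ over $L/\pm=L^{2n+1}(2m)$. The number of zeros is the top Stiefel--Whitney class of that bundle. This class is divisible by $w^2$, which vanishes since $4$ divides $2m$. Thus $q(L)=0$, and Proposition~\ref{criterion} gives the upper bound.

The lower bound is the argument of \cite{FG2}. Let $x\in H^1(L;\Z/m)$ be a generator and $y$ its Bockstein. The class
$$\bar x\bar y^{2n}=\pm\tbinom{2n}{n}\,\bar x\,(y^n\otimes y^n)\in H^{4n+1}(L\times L;\Z/m)$$
is pulled back from $E/\pi^2=B(\Z/m)$. If it is nonzero, $f$ cannot land in $E^{(4n)}$.
\end{proof}

\begin{proposition}\label{five}
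If $(*)$ holds and $M\neq T^3$, then $\TC^S(M)\geq5$.
\end{proposition}
\begin{proof}
Suppose that $\TC^S(M)\leq4$. Put $N=M_1$, and let $\pi$, $\Gamma$ and $E$ refer to $N$. The collapse $M\to N$ has degree one, so $M^2\to N^2$ is injective on cohomology with local coefficients. Lemma~\ref{skeleton} gives a $\Gamma$-map $\widehat M^2\to E^{(4)}$, where $\widehat M$ is the induced $\pi$-cover of $M$.

\case{Type A, $N\neq T^3$} By (\ref{strata}) and the dimension bounds that follow it, $H^5_{G_0}(S;\Q G_0)=0$. By (\ref{free}), the group $H^5(G_0;\Q G_0)$ maps to zero on $E^{(4)}$, hence on $N\times N$. But $Y\cong\R^5$ and $X\cong Y\times S^1$, and the pull-back to $N\times N$ is the nonzero map $H^5_c(Y;\Q)\to H^5_c(X;\Q)$.

\case{$N=T^3$ and $s\geq1$} Let $x,y,z$ be the generators coming from $T^3$, and $a,b$ those from one copy of $S^1\times S^2$, so that $xyz=ab=\mu$ generates $H^3(M;\Q)$. Then $\bar x\bar y\bar z\bar a\bar b=2\mu\otimes\mu\neq0$. Hence $\TC^S(M)\geq\TC(M)\geq5$.

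\case{Type S, $H_1(N)=\Z/m$ with $m\geq3$} The linking form is nonsingular. So a generator $x\in H^1(N;\Z/m)$ and its Bockstein $y$ have $xy$ generating $H^3$. Then $\bar x\bar y^2=-2\bar x(y\otimes y)\neq0$, and this class of degree five comes from $B(\Z/m)$ through $E/\pi^2$.

\case{Type S, $H_1(N)=\Z/2$} Now $x^3\neq0$ for some $x\in H^1(M;\F)$. Let $L$ be the real line bundle of $x$, and $\lambda$ the line bundle on $B(M,2)$ with fiber $L_p\otimes L_q$ over $\{p,q\}$. A symmetric rule trivializes $\lambda$ over its domain. So $4\lambda$ has a nowhere zero section, and $c_1(\lambda\otimes\C)^2=0$.

Choose generic sections $s,s'$ of $L\otimes\C$ with disjoint zero curves $\gamma,\gamma'$. Then $x(\gamma)=x(\gamma')=1$. The section $(s(p)s(q),s'(p)s'(q))$ shows that $c_1(\lambda\otimes\C)^2$ is dual to $\gamma\times\gamma'$. So this surface must be zero in $H_2(\bar B,\partial\bar B;\Z^\epsilon)$, where $\bar B$ is as in Proposition~\ref{criterion}.

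The class $x$ maps $\pi_1\bar B$ to the dihedral group $\Z/2\wr\Z/2$, with generators $a$, $b=\tau a\tau$ and $\tau$. The function $\phi=(1-\lambda)/2$ is a cocycle with values in $\Z^\lambda$, and it vanishes on $\pi_1\partial\bar B$. The affine action $a(t)=1-t$, $b(t)=-1-t$, $\tau(t)=-t$ on $\Z/4$ gives a cocycle $z$ with values in $(\Z/4)^{\lambda\epsilon}$. The product $\phi z\in H^2(\bar B,\partial\bar B;(\Z/4)^\epsilon)$ takes the value $\pm(z(a)-z(b))=2$ on $\gamma\times\gamma'$. This is a contradiction. For $M=\mathrm{SO}(3)$, this argument reproves the lower bound of \cite{G}.

\case{The Poincar\'e sphere} Let $Q_8\subset\pi$ be the quaternion group, and put $u=(1+i)/\sqrt2$. Set
$$\wt K=\{(\pm ugu^{-1},g):g\in Q_8\}\subset\pi^2,\qquad K=\wt K/\langle(-1,-1)\rangle\cong\Z/2\times V,$$
where $V=Q_8/\pm1$ and the first factor is generated by $(-1,1)$. That element acts freely on $\pi$. Conjugation by $u$ transposes two elements of $V$, and no element of $\pi/\pm1=A_5$ acts on $V$ in this way. So the isotropy groups of $K$ on $W=E^{(4)}$ have order at most two and inject into $V$. The singular set is therefore the disjoint union of the fixed sets $W^C$ of such subgroups $C$, and $K/C$ acts freely on $W^C$.

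The closed oriented manifold $P=\widehat M^2/\wt K$ defines a class $\eta\in H_6^K(W;\Z)$. By (\ref{free}), $\eta=\sum\eta_C$ with $\eta_C\in H_6^K(W^C;\Z)$, and $\bigoplus H_4^K(W^C;\F)\to H_4^K(W;\F)$ is injective.

Write $H^*(K;\F)=\F[z,a,b]$, where $a,b$ come from $V$. The class $\kappa=a^2+ab+b^2$ vanishes on $Q_8$. So $\kappa\frown\eta=0$, and hence $\kappa\frown\eta_C=0$ for each $C$. Being integral, $\eta_C$ also annihilates the image of $\Sq^1$. It thus defines a functional on the degree six part of $\F[z,a,b]/(\kappa,\Sq^1\kappa)$, which is spanned by
$$z^6,\quad z^5a,\quad z^5b,\quad z^4a^2,\quad z^4ab,\quad z^3a^2b.$$
After a change of variables that preserves $\kappa$, we may assume $H^*(K/C;\F)=\F[z,a]$. Each listed monomial is divisible by a monomial of degree five in $z$ and $a$. Such a monomial vanishes on $W^C$, because it comes from the 4-dimensional complex $W^C/K$. Hence $\eta$ maps to zero in $H_6(K;\F)$.

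However, $P$ maps with degree one to $(S^3\times S^3)/\wt K$. This is a $\P^3$-bundle over $S^3/Q_8$, with $z$ nonzero on the fiber. So $z^3a^2b$ is nonzero on $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The value for $S^3$ is in \cite{FG}. The value $4$ is Proposition~\ref{valuefour} below, which in particular gives $q(S^1\times S^2)=0$. Let $r\geq1$ and $M\neq T^3$.

If $(*)$ fails, Propositions~\ref{converse} and~\ref{criterion} give $\TC^S(M)=6$. If $(*)$ holds, every term in Lemma~\ref{natural}(b) vanishes. For the terms $q(M_i)$ this is Proposition~\ref{vanish}. For the cross products it follows from the coprimality of the orders and from $H_3(\Z)=0$. So $\TC^S(M)\leq5$, and Proposition~\ref{five} gives equality.
\end{proof}

\section{Symmetric motion planners with four rules}\label{four}

\begin{proposition}\label{valuefour}
If $M$ is $T^3$ or a connected sum of $s\geq1$ copies of $S^1\times S^2$, then $\TC^S(M)=4$.
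\end{proposition}

\begin{proof}
Write $B=B(M,2)$. Suppose an isotopy of $B$ carries a compact set $K$ into a collar of the deleted diagonal. Then the identity of $B$ is homotopic to a map into $B-K$. Since rules are local sections of a fibration, it suffices to cover $B-K$ by four domains.

\case{Upper bound for connected sums} Let $A\subset M$ be the union of $s$ disjoint spheres and a dual wedge of circles, so that $M-A$ is an open ball. Choose four isotopic copies $A_i$ in general position, with their spheres mutually disjoint. No point lies on three of them, and only finitely many points lie on two. Straight segments in the ball give a symmetric rule on $F(M-A_i,2)$. A pair lying in none of these four domains consists of two double points. So the uncovered set $K$ is finite, and it can be moved into the collar.

\case{Upper bound for $T^3$} The open 3-manifold $(\R^3-\frac12\Z^3)/(\Z^3\rtimes\pm1)$ has the homotopy type of a 2-complex. So it is covered by three open sets over which its covering by $\R^3-\frac12\Z^3$ is trivial. This gives odd lifts of $y-x$ to $\R^3$, hence three symmetric rules. They cover all pairs with $2(y-x)\neq0$.

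For each nonzero $b\in\{0,\frac12\}^3$, fix $i$ with $b_i=\frac12$, and put $K_b=\{\{x,x+b\}:x_i=0\}$. Consider the pairs with $y-x$ close to $b$ and $0<x_i<\frac12<y_i<1$. They are canonically ordered, so they carry a symmetric rule. These seven sets are disjoint in $B$, and together form a fourth domain. The four domains cover the complement of $K=\bigcup K_b$. Replacing $b$ by $(1-t)b$ is an isotopy of the submanifold $K$ into the collar, and it extends to $B$.

\case{Lower bound for $T^3$ and for $s\geq2$} The transfers of classes $u\otimes1$ to the mod 2 cohomology of the symmetric square vanish on the diagonal. A nonzero product of $k$ such classes forces $\TC^S\geq k$ \cite[Section~4]{Gr2}. The product of the transfers of $u_1\otimes1,\ldots,u_k\otimes1$ is the transfer of $(u_1\otimes1)\bar u_2\cdots\bar u_k$. The transfer of the top class $\mu\otimes\mu$ is nonzero.

For $T^3$ we have $(\mu\otimes1)\bar x\bar y\bar z=\mu\otimes\mu$. For $s\geq2$, take generators $a,b$ and $a',b'$ from two summands, with $ab=a'b'=\mu$. Then $(b'\otimes1)\bar a'\bar a\bar b=\mu\otimes\mu$.

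\case{Lower bound for $S^1\times S^2$} Suppose three domains $U_1,U_2,U_3$ suffice. Choose a smooth invariant partition of unity $\rho_i$ subordinate to them. A point $(\theta,t,x)\in(\R/\Z)\times\R\times S^2$ determines the pair $((\theta,x),(\theta+t,-x))$. The involution
$$\sigma(\theta,t,x)=(\theta+t,\,1-t,\,-x)$$
covers $\tau$. Over $U_i$, let $\delta_i\in t+\Z$ be the net displacement of the $i$-th path along $S^1$. The integer $n_i=t-\delta_i$ is locally constant, and $n_i\circ\sigma=1-n_i$. So the functions $\rho_i\,\mathrm{sign}(n_i-\frac12)$ define, after normalization, an odd map $g$ to $S^2$.

The $\delta_i$ are bounded on the supports of the $\rho_i$. So $g$ lands in the positive octant for $t\gg0$, and in the negative octant for $t\ll0$. Deform $g$ equivariantly within these octants to be constant near each end. Adding two points to the cylinder $(\R/\Z)\times\R$, we obtain a map $g\colon S^2\times S^2\to S^2$ that is odd for the antipodal action on both factors at once. Its degree on the second factor is zero. By Borsuk's theorem applied to the diagonal, its degree on the first factor is odd.

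Take a regular value of $g$ in the open octant $(+,-,+)$. Its preimage is a closed oriented surface lying over $U_1$, on which the map $x$ to $S^2$ has odd degree. But the rule on $U_1$ makes $x$ homotopic to $-x$ on this surface, so that degree is zero. This contradiction completes the proof.
\end{proof}

\end{document}
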